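\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

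\title{\bf Homogeneous contact manifolds with $SU(n)$-structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the locally homogeneous hypo-contact manifolds of every
dimension $2n+1$, with no assumption on the group. Each one is locally a
level set of the Bergman kernel of a homogeneous Siegel domain, the
canonical circle bundle of a homogeneous K\"ahler--Einstein manifold, or
a bundle of tangent vectors of fixed length over a Euclidean space, a rank
one symmetric space or anti-de Sitter space. We deduce a description of
all Lie algebras with a hypo-contact structure. For each homogeneous
Siegel domain we also give the associated Ricci-flat metric in closed
form, and prove that its holonomy is exactly $SU(n+1)$.
\end{abstract}

\section{Introduction}

An oriented hypersurface of a Calabi--Yau manifold of complex dimension
$n+1$ inherits an $SU(n)$-structure $(\eta,\omega,\Phi)$ for which $\omega$
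and $\eta\wedge\Phi$ are closed. For $n=2$ these are the hypo structures of
Conti and Salamon \cite{CS}, with $\omega=\omega_3$ and
$\Phi=\omega_1+i\omega_2$. The structure is \emph{hypo-contact} if
\begin{equation}\label{hc}
d\eta=-2\omega,\qquad d(\eta\wedge\Phi)=0 .
\end{equation}

De Andr\'es, Fern\'andez, Fino and Ugarte \cite[Theorem 1.1]{AFFU} proved
that exactly five solvable Lie algebras $\fh_1,\dots,\fh_5$ of dimension $5$
carry such a structure. In the same dimension, the solvable hypo Lie
algebras were later classified in \cite{CFS}, and the Sasakian Lie algebras
in \cite{AFV}. Conti and Fino \cite{CF} considered \eqref{hc} for all $n$ and
studied semidirect products of dimension $7$.

For $n\ge2$, a theorem of Lee \cite{Lee} identifies hypo-contact manifolds
locally with strictly pseudoconvex CR manifolds endowed with a
pseudo-Einstein contact form. Homogeneous strictly pseudoconvex CR
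manifolds were classified by \'E.~Cartan in dimension $3$. The classification
in dimension $5$ was completed by Kossovskiy and Loboda \cite{KL}. In higher
dimensions the compact simply connected ones are known \cite{MN,AHR,AS}.
To our knowledge, no classification of homogeneous hypo-contact manifolds
in arbitrary dimension was available, even for solvable groups.

Our main result, proved in Section~\ref{sec:class}, places no restriction
on the dimension, the group or the isotropy. It does not even require the
group to preserve $\Phi$, so it also classifies the locally homogeneous
pseudo-Einstein manifolds.

\begin{theorem}\label{main}
A connected hypo-contact manifold of dimension $2n+1\ge3$ is locally
homogeneous if and only if it is locally homothetic to one of the following:
\begin{itemize}
\item[\rm(I)] a level set of the Bergman kernel of a homogeneous Siegel
domain $D\subset\C^{n+1}$;
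\item[\rm(II)] the unit circle bundle of the canonical bundle of a flag
manifold or a homogeneous bounded domain, of complex dimension $n$, with an
invariant K\"ahler--Einstein metric;
\item[\rm(III)] a tangent sphere bundle, with the adapted complex
structure, of a Euclidean space or a rank one symmetric space of dimension
$n+1$;
\item[\rm(IV)] a bundle of timelike vectors of fixed length, with the
adapted complex structure, over anti-de Sitter space of dimension $n+1$.
\end{itemize}
\end{theorem}

The models, with the admissible radii, are described in
Section~\ref{sec:hc}. For the proof we let the Reeb flow act in imaginary
time until the Levi form degenerates, and then determine the geometry of
the degenerate orbit. This is analogous to the use of focal sets for
isoparametric hypersurfaces.

A homogeneous Siegel domain $D$ has a simply transitive triangular group
$S$ of affine automorphisms, unique up to conjugacy. Let $\fs_0(D)$ be the
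Lie algebra of $S_0=\{g\in S:\det g=1\}$. In Section~\ref{sec:lie} we describe
all hypo-contact Lie algebras (Proposition~\ref{all}), and in particular
obtain the following.

\begin{theorem}\label{lie}
Let $\fg$ be a Lie algebra of dimension $2n+1\ge5$.
\begin{itemize}
\item[\rm(a)] If $\fg$ is completely solvable, it has a hypo-contact
structure exactly when $\fg\cong\fs_0(D)$ for a homogeneous Siegel domain
$D\subset\C^{n+1}$.
\item[\rm(b)] If $n=2$, it has a hypo-contact structure exactly when it is
isomorphic to one of $\fh_1,\dots,\fh_5$ or to
$\mathfrak{sl}(2,\R)\oplus\mathfrak{aff}(\R)$.
\end{itemize}
\end{theorem}

This explains the list of \cite{AFFU}. The algebras
$\fh_1,\fh_2,\fh_4,\fh_5$ correspond to the four homogeneous bounded domains
in $\C^3$, namely the ball $\mathbb B^3$, $\mathbb B^2\times\mathbb B^1$, the
polydisc and the Lie ball. The algebra $\fh_3$ is of type (II) over
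$\mathbb B^2$.

Finally, Section~\ref{sec:hol} extends the metrics with holonomy $SU(3)$
of \cite[Theorem 1.2]{AFFU} from those four domains to all the others.

\begin{theorem}\label{hol}
Let $D\subset\C^{n+1}$ be a homogeneous Siegel domain over a cone of
dimension $k$, with Bergman kernel $\kappa$ on the diagonal. Put
$\rho=\kappa^{-1/(n+1+k)}$ and let $F'(\rho)=-(1-\rho^k)^{1/(n+1)}$. Then
$i\partial\bar\partial F(\rho)$ is a K\"ahler metric on $\{\rho<1\}$ with
holonomy equal to $SU(n+1)$. Every structure of type {\rm(I)} associated
with $D$ is induced on a level set of $\rho$ by a constant multiple of this
metric.
\end{theorem}

For the ball this metric is given by Calabi's ansatz. For tube domains its
potential is that of the Monge--Amp\`ere metric of \cite{LYZ} and
\cite[Theorem 1.7]{Fox}.

\section{Hypo-contact structures}\label{sec:hc}

In this section we reduce the problem to Lie algebras and present the
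models. An $SU(n)$-structure on $N^{2n+1}$ is given in a local orthonormal
coframe by
\[
\eta=e^{2n+1},\quad \omega=e^{12}+\dots+e^{2n-1,2n},\quad
\Phi=(e^1+ie^2)\wedge\dots\wedge(e^{2n-1}+ie^{2n}).
\]

\begin{definition}
A hypo-contact structure is \emph{locally homogeneous} if the local Killing
fields preserving $\eta$ span every tangent space. It is \emph{homothetic}
to $(c\eta,c\omega,c^{n/2}e^{i\vartheta}\Phi)$, for constants $c>0$ and
$\vartheta\in\R$.
\end{definition}

The form $\eta$ and the metric determine $\Psi=\eta\wedge\Phi$ up to a
constant phase. Indeed, if $\Psi$ and $e^{i\vartheta}\Psi$ are both closed,
then $d\vartheta\wedge\Psi=0$. The real form $d\vartheta$ therefore vanishes on
the contact distribution, so $\vartheta$ is constant.

Let $\fg$ be any Lie algebra acting effectively and transitively near a
point of $N$, preserving $\eta$ and the metric. Let $\fh$ be the isotropy
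algebra and $G$ the simply connected group of $\fg$. Pull the forms back to
a neighbourhood of the identity in $G$. Then $\eta\in\fg^*$ and
$\Psi=e^{i\vartheta}\Psi_0$, where $\Psi_0$ is left-invariant and
$\chi=d\vartheta$ is a real character of $\fg$. Put
\[
\fq=\{Z\in\fg_\C: i_Z\Psi_0=0\},\qquad h(Z,W)=i\,\eta([Z,\bar W]).
\]
We have $\eta([\fh,\fg])=0$, and \eqref{hc} gives:
\begin{itemize}
\item[(H1)] $\fq$ is a subalgebra, $\fq\cap\bar\fq=\fh_\C$ and
$\fq+\bar\fq=(\ker\eta)_\C$;
\item[(H2)] $h$ is positive definite on $\fq/\fh_\C$;
\item[(H3)] $\tr_{\fg_\C/\fq}\ad Z=i\chi(Z)$ for $Z\in\fq$.
\end{itemize}
Here (H3) is the equation $d\Psi_0=-i\chi\wedge\Psi_0$. Conversely, such data
define locally a hypo-contact structure, unique up to the phase of $\Phi$.
Left-invariant structures on Lie groups correspond to $\fh=0$, $\chi=0$.

\begin{example}[Type I]
Let $C$ be an open convex cone containing no line in a real vector space
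$V$. Let $U$ be a complex vector space and $L\colon U\times U\to V_\C$ a
Hermitian map with $L(u,u)\in\bar C\setminus\{0\}$ for $u\ne0$. The Siegel
domain
\begin{equation}\label{siegel}
D=\{(z,u)\in V_\C\oplus U:\ \Im z-L(u,u)\in C\}
\end{equation}
is homogeneous if its affine automorphisms act transitively. These domains
realize all homogeneous bounded domains \cite{VGP}. Since
$\kappa(gx)=|\det g|^{-2}\kappa(x)$, the group $S_0$ acts simply transitively
on each level set of $\kappa$, preserving the standard holomorphic volume
form. The level sets are strictly pseudoconvex because $\log\kappa$ is
strictly plurisubharmonic. So (H1)--(H3) hold. For $\dim V=1$ one gets the
Heisenberg group.
\end{example}

\begin{example}[Type II]
On the unit circle bundle of the canonical bundle of a K\"ahler manifold,
the tautological $n$-form satisfies $d\Phi=i\alpha\wedge\Phi$, where $\alpha$
is the connection form. If the metric is Einstein and not Ricci-flat,
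constant multiples of $\alpha$ and $\Phi$ satisfy \eqref{hc}. Holomorphic
isometries lift to automorphisms.
\end{example}

\begin{example}[Types III and IV]\label{tubes}
Let $\Sigma$ be a Euclidean space, a rank one Riemannian symmetric space or
a Lorentzian space form. Write its isometry algebra as
$\tilde\fg=\tilde\fk\oplus V$, where $V$ consists of the transvections at a
point. Take $\tilde\xi\in V$ with $\langle\tilde\xi,\tilde\xi\rangle=\epsilon$,
where $\epsilon=1$ in the Riemannian case and $\epsilon=-1$ in the Lorentzian
case. Let $\tilde\fh\subset\tilde\fk$ be its stabilizer, and put
\[
\eta|_{\tilde\fk}=0,\qquad \eta|_V=\epsilon\langle\tilde\xi,\cdot\rangle,\qquad
\tilde\fq=e^{i\epsilon r\ad\tilde\xi}\,\tilde\fk_\C,\qquad r>0 .
\]
On $\tilde\fk/\tilde\fh\cong\tilde\xi^\perp$ the map $-(\ad\tilde\xi)^2$ is the
Jacobi operator. Its eigenvectors diagonalize $h$, and an eigenvector $y$
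with eigenvalue $\lambda$ gives, for $Z=e^{i\epsilon r\ad\tilde\xi}y$,
\begin{equation}\label{sinh}
h(Z,Z)=i\eta([e^{2i\epsilon r\ad\tilde\xi}y,y])
=|[y,\tilde\xi]|^2\,\frac{\sinh(2r\sqrt\lambda)}{\sqrt\lambda}.
\end{equation}
We allow all $r>0$ if no $\lambda$ is negative, and
$0<r<\pi/(2\sqrt{-\lambda_{\min}})$ otherwise. Then (H1)--(H3) hold with
$\chi=0$. Type (III) is the Riemannian case, where the CR structure is
induced by the adapted complex structure \cite{GS,LS}. Type (IV) is the
anti-de Sitter case, where $\lambda>0$; compare \cite{LL}. For Minkowski
space $\lambda=0$, and for de Sitter space $\lambda<0$.
\end{example}

\section{Homogeneous spaces with a hypo-contact structure}\label{sec:class}

Here we prove Theorem~\ref{main}, after some preliminary lemmas and
propositions. Fix data $(\fg,\fh,\eta,\fq,\chi)$ as above.

The Killing form $B$ of $\fg$ is negative definite on $\fh$, because $\fh$
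acts faithfully on $\fg/\fh$ by skew-symmetric maps. Hence
\[
\fg_\eta:=\{x\in\fg:\eta([x,\fg])=0\}=\fh\oplus\R\xi
\]
for a unique $\xi$ with $\eta(\xi)=1$ and $B(\xi,\fh)=0$. Put $A=\ad\xi$ and
$\fm=\ker\eta\cap\fh^{\perp_B}$. Then $\fg=\fg_\eta\oplus\fm$, $A\fg_\eta=0$ and
$A\fg\subset\fm$. Moreover, $A$ preserves the symplectic form
$\eta([\cdot,\cdot])$ of $\fm$. By uniqueness, an automorphism of $\fg_\C$
which multiplies $\eta$ by a constant multiplies $\xi$ by the same constant.

A Lagrangian subspace $P$ of a complexified real symplectic space
$(\fm,\sigma)$ is called \emph{positive} if $i\sigma(Z,\bar Z)>0$ for
$0\ne Z\in P$. Part (b) of the next lemma adapts Borel's proof of the
monodromy theorem (see \cite{Sch}).

\begin{lemma}\label{schwarz}
Let $(\fm,\sigma)$ be any real symplectic space, $A\in\mathfrak{sp}(\fm)$ and $P$
a positive Lagrangian. Let $(s_-,s_+)$ be the maximal interval around $0$
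on which $e^{isA}P$ is positive.
\begin{itemize}
\item[\rm(a)] If $(s_-,s_+)=\R$, then $AP\subset P$.
\item[\rm(b)] If $s_-=-\infty$ and $\tr A^2=0$, then $A^2=0$.
\item[\rm(c)] If $s_\pm$ is finite and $y\ne0$ is a real vector in
$e^{is_\pm A}P$, then $\pm\sigma(Ay,y)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
On the strip $s_-<\Im z<s_+$ the subspace $P_z=e^{zA}P$ is positive. It is
therefore the graph of a map $W(z)\colon P\to\bar P$ with $\|W(z)\|<1$, and $W$
is holomorphic with $W(0)=0$. Liouville's theorem gives (a).

For (b) take $0<c<s_+$. The Schwarz lemma on $\Im z<c$ gives
$\|W(t)\|^2\le t^2/(t^2+4c^2)$ for real $t$. In the Euclidean norm defined by
$P$, the polar decomposition of $e^{tA}$ gives
\[
\|e^{tA}\|^2=\frac{1+\|W(t)\|}{1-\|W(t)\|}=O(t^2).
\]
So $A$ has imaginary eigenvalues and Jordan blocks of size at most $2$.
If $\tr A^2=0$, all the eigenvalues vanish and $A^2=0$.

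For (c) put $z_0=is_\pm$. Choose a real Lagrangian $\Lambda$ with $\Lambda_\C$
transverse to $P_{z_0}$; it is also transverse to every positive
Lagrangian. Define $y(z)\in P_z$ by $y(z)-y\in\Lambda_\C$, and let
$\varphi(z)=\sigma(y,y(z))$. This function is holomorphic near $z_0$, with
$\varphi(z_0)=0$ and $\varphi'(z_0)=-\sigma(Ay,y)$. In the strip,
$2\Im\varphi=i\sigma(y(z),\overline{y(z)})>0$. Thus $\varphi$ maps a half-disc
centred at $z_0$ into the upper half-plane. Its zero must then be simple,
and $\varphi'(z_0)$ has the required sign.
\end{proof}

We apply the lemma to $P=\fq\cap\fm_\C$. The subalgebras $\fq_s=e^{isA}\fq$
contain $\fh$, lie in $(\ker\eta)_\C$ and satisfy (H3). When an endpoint
$s_0=s_\pm$ is finite, we put
\[
\fp=\fq_{s_0},\quad \fk=\fp\cap\fg,\quad \fd=(\fp+\bar\fp)\cap\fg,\quad
V=\fg/\fd,\quad U=\fd/\fk,\quad m=\dim\fk/\fh .
\]
The isomorphism $U\cong\fd_\C/\fp$ gives $U$ a complex structure $J$. Since
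$\fp$ is a subalgebra, there is a $\fk$-equivariant Hermitian map
$L\colon U\times U\to V_\C$ with $4\Im L(u,u')=-[u,u']$ modulo $\fd$. We regard
$\eta$ also as an element of $V^*$, and $\xi$ as an element of $V$. For
$y\in\fk$ put $b(y)=\eta([y,[y,\xi]])$.

\begin{lemma}\label{focal}
With this notation:
\begin{itemize}
\item[\rm(a)] $m\ge1$, $\dim V=m+1$, $\dim_\C U=n-m$, and $\eta\circ L$ is
positive definite.
\item[\rm(b)] The form $\pm b$ is positive definite on $\fk/\fh$. The
stabilizer of $\eta$ in $\fk$ is $\fh$, the space $\fk\eta$ is the annihilator
of $\xi$ in $V^*$, and $V=\R\xi\oplus\fk\xi$.
\item[\rm(c)] $\fk$ acts faithfully on $V\oplus U$, and $\tr_V+\tr_U=i\chi$ on
$\fk$, where $\tr_U$ is the complex trace.
\end{itemize}
\end{lemma}

\begin{proof}
The form $h$ is semidefinite and degenerate on $\fp/\fh_\C$. As this
subspace is Lagrangian, the kernel of $h$ on $\fp$ is $\fp\cap\bar\fp=\fk_\C$.
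This gives (a), since $h(u+iJu,u+iJu)=8\eta(L(u,u))$.

The sign of $b$ is given by Lemma~\ref{schwarz}(c). Since
$\fk\cap\fg_\eta=\fh$, the space $\fk\eta$ has dimension $m$, and it annihilates
$\xi$. The subspace $\fk\xi\subset\ker\eta$ of $V$ has dimension $m$ because $b$
is nondegenerate.

An element of $\fk$ acting trivially on $V\oplus U$ lies in $\fh$, and acts
trivially on $\fk/\fh\subset V^*$. It is thus both nilpotent and skew-symmetric
on $\fg/\fh$, hence zero. The trace identity is (H3) for $\fp$.
\end{proof}

Let $K$ be the simply connected group of $\fk$, and $H$ the identity
component of the stabilizer of $\eta$. The manifold
$\widetilde C=\R_+\times K/H$ is simply connected, and $(p,gH)\mapsto p\,g\eta$
is a local diffeomorphism to $V^*$. We use it to put affine coordinates on
$\widetilde C$, and write $\partial^2$ for the Hessian in these coordinates.
The function $p$ is $K$-invariant and homogeneous of degree one.
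Differentiating it along $\exp(ty)\eta$ shows that, at $\eta$,
\begin{equation}\label{hess}
dp=\xi,\qquad \partial^2p(\eta,\cdot)=0,\qquad
\partial^2p(y\eta,y\eta)=-b(y)\quad(y\in\fk).
\end{equation}
By equivariance, $\alpha\circ L$ is positive definite at every point $\alpha$
of $\widetilde C$.

\begin{lemma}\label{real}
Suppose that $U=0$, and that the local coset space of $(\fg,\fk)$ has an
invariant metric locally isometric to a space $\Sigma$ of
Example~\ref{tubes}. In the Lorentzian case suppose that $\eta$ is timelike.
Then $N$ is locally homothetic to one of the models associated with
$\Sigma$ in that example.
\end{lemma}

\begin{proof}
We have $\fg\subset\tilde\fg=\fg+\tilde\fk$ and $\fk=\fg\cap\tilde\fk$. Rescale the
metric so that $\eta$ is a unit covector, and extend $\eta$ by zero on
$\tilde\fk$. Since $\fk\eta=\tilde\fk\eta$, we get $\tilde\fk=\fk+\tilde\fh$ and
$\tilde\fg=\fg+\tilde\fh$. Hence $\eta([\xi,\tilde\fg])=0$, and so
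$\xi\in\tilde\xi+\tilde\fh$. As $\tilde\fh$ commutes with $\tilde\xi$ and
$\fp=\fk_\C$, it follows that
\[
\fq_s+\tilde\fh_\C=e^{i(s-s_0)\ad\tilde\xi}\,\tilde\fk_\C\qquad\text{for all }s.
\]
By \eqref{sinh}, positivity between $s_0$ and $0$ says that
$r=-\epsilon s_0$ is in the allowed range.
\end{proof}

The next proof uses Calabi's formula for the Ricci tensor of a Hessian
metric \cite{Cal}, in the Bakry--\'Emery form found in \cite{Fox,Kol}.

\begin{proposition}\label{inner}
If $s_-$ is finite, then for $s_0=s_-$ we have $U=0$, and $K$ acts on $V$ by
Euclidean isometries, transitively on spheres. The structure is of type
{\rm(III)}.
\end{proposition}

\begin{proof}
Put $\phi=p^2/2$. Since $b<0$, by \eqref{hess} the Hessian $\gamma=\partial^2\phi$
is a Riemannian metric on $\widetilde C$. It is the cone $dp^2+p^2\gamma_0$ over
a $K$-invariant metric $\gamma_0$ on $K/H=\{p=1\}$. Let
$\psi=\log\det(\phi_{ij})$.

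An element $g\in K$ multiplies $e^\psi$ by $(\det_Vg)^2$, and the function
$\det(\alpha\circ L)$ by $|\det_Ug|^{-2}$. These factors agree by
Lemma~\ref{focal}(c). Comparing degrees of homogeneity, we obtain
\[
\psi(\alpha)=\log\det(\alpha\circ L)-(n-m)\log p(\alpha)+\text{const}.
\]
The first term is concave. Hence, for $X$ tangent to $\{p=1\}$,
\begin{equation}\label{concave}
\partial^2\psi(X,X)\le-(n-m)|X|^2 .
\end{equation}
Raising indices with $\gamma$, the Christoffel symbols are
$\frac12\phi_{ij}{}^k$, we have $\psi_i=\phi_{ia}{}^a$, and
$4\Ric_{ij}=\phi_{iab}\phi_j{}^{ab}-\phi_{ijk}\psi^k$. Therefore
\begin{equation}\label{BE}
\Ric_{ij}-\tfrac12\nabla_i\nabla_j\psi
=\tfrac14\phi_{iab}\phi_j{}^{ab}-\tfrac12\psi_{ij}.
\end{equation}

The field $X=\operatorname{grad}\psi$ is $K$-invariant and tangent to
$\{p=1\}$, so it has constant length and constant divergence there. Thus
$\nabla^2\psi(X,X)=0$, and Bochner's formula on $K/H$ gives
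$\Ric_{\gamma_0}(X,X)\le0$. Also
$\Ric_\gamma=\Ric_{\gamma_0}-(m-1)\gamma_0$ along $\{p=1\}$. So the left side of
\eqref{BE} is nonpositive on $(X,X)$, and \eqref{concave} forces
$\phi_{iab}X^i=0$. Taking the trace gives $|X|^2=0$.

Hence $\psi$ is constant. Now \eqref{concave} gives $m=n$, that is $U=0$,
and \eqref{BE} gives $\Ric_{\gamma_0}\ge(n-1)\gamma_0$. If $n\ge2$, then $K/H$ is
compact by Myers' theorem. As $K\eta$ spans $V^*$, the image of $K$ in $GL(V)$
is bounded. If $n=1$, the tensor $\phi_{ijk}$ is trace-free and is annihilated
by the radial field, so it vanishes and $\gamma$ is constant. In both cases
$K$ preserves a Euclidean inner product. It has an open orbit on a sphere,
and so is transitive on spheres.

In particular $\fk$ fixes no nonzero vector of $V=\fg/\fk$. It is therefore its
own normalizer, and generates a closed subgroup of $G$. The quotient is a
simply connected isotropic Riemannian manifold. By the theorem of Wang and
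Tits \cite[\S8.12]{Wolf} it is Euclidean or symmetric of rank one, and
Lemma~\ref{real} applies.
\end{proof}

Suppose next that $s_0=s_+$. Then $b>0$, so $-\log p$ has positive definite
Hessian by \eqref{hess}. Its differential is invariant under the transitive
group $\R_+\times K$. Koszul \cite{Kos} proved that a simply connected
homogeneous affine manifold, having an invariant closed $1$-form with
positive definite derivative, develops diffeomorphically onto a convex
domain containing no line. Thus $\widetilde C$ is a homogeneous convex cone
$C^*\subset V^*$. Its dual cone $C$ is also homogeneous under $\R_+\times K$
\cite{Vin}, and $C$ and $L$ define a homogeneous Siegel domain $D$ by
\eqref{siegel}.

Moreover, $\xi\in C$. Indeed, $p$ is concave, so $\alpha(\xi)\ge p(\alpha)>0$ on
$C^*$. Hence $\xi\in\bar C$, and its orbit under $\R_+\times K$ is open by
Lemma~\ref{focal}(b).

\begin{lemma}\label{graded}
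Let $s_0=s_+$. Suppose that $\fg=\fg_0\oplus\fg_1\oplus\fg_2$ is
$\mathbb Z$-graded, with $\fg_0=\fk$ and $\fg_0\oplus\fg_1=\fd$. Then $N$ is of
type {\rm(I)}, and $\fg$ acts by affine automorphisms of $D$.
\end{lemma}

\begin{proof}
Identify $\fg_1=U$ and $\fg_2=V$. Let $\fk$ act linearly on $V_\C\oplus U$. Send
$v\in V$ to the constant map $(-v,0)$, and $w\in U$ to the affine map
$(z,u)\mapsto(2iL(u,w),w)$. The commutator of the maps associated with $w$ and
$w'$ is $(4\Im L(w,w'),0)$. So this is a representation of $\fg$ by
infinitesimal affine automorphisms of $D$. They preserve Lebesgue measure
by Lemma~\ref{focal}(c), and hence preserve $\kappa$.

The isotropy algebra of $\fg_\C$ at the origin is $\fp$. Consequently
$\fq=e^{-is_+A}\fp$ is the isotropy algebra at $(is_+\xi,0)\in D$. The orbit of
this point is open in a level set of $\kappa$, and has CR structure $\fq$. An
invariant contact form compatible with it is unique up to a positive
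factor.
\end{proof}

\begin{proposition}\label{outer}
Suppose that $s_-=-\infty$ and $s_+$ is finite. Then either $N$ is of type
{\rm(I)} and $\fg$ acts by affine automorphisms of $D$, or $N$ is of type
{\rm(IV)} and $\fg\subset\mathfrak{so}(n,2)$.
\end{proposition}

\begin{proof}
We first construct a derivation of $\fg$. Let $\hat\fk$ be the algebraic hull
of $\ad\fk$ in $\mathfrak{gl}(\fg)$. Its elements are derivations which preserve
$\fp$ and map $\fg$ into $[\fg,\fg]$. They satisfy $\tr_V+\Re\tr_U=0$, as this is
the differential of an algebraic condition on determinants. Also
$[\hat\fk,\hat\fk]\subset\ad\fk$.

Let $\fl\subset\mathfrak{gl}(V)$ be spanned by the identity and the image of
$\hat\fk$. Its connected group normalizes the image of $\R_+\times K$, and so
preserves the open orbit $C^*$. We use Vinberg's structure theory for
algebraic groups transitive on a convex cone \cite[Chapters I, II]{Vin}.
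It provides decompositions
\[
V=\bigoplus_{1\le i\le j\le\nu}V_{ij},\quad \dim V_{ii}=1,\qquad
\fl=\fl_\eta\oplus\{T_t:t\in\R^\nu\}\oplus\mathfrak n,
\]
with the following properties:
\begin{itemize}
\item $T_t$ acts on $V_{ij}$ as $t_i+t_j$, and the stabilizer $\fl_\eta$ is
trace-free;
\item $\eta=\sum\eta_i$, with $\eta_i\in V_{ii}^*\cap\overline{C^*}$;
\item $\mathfrak n\subset[\fl,\fl]$ and $\mathfrak n\eta=\bigoplus_{i<j}V_{ij}^*$;
\item if $\nu=2$, the cone is Lorentzian.
\end{itemize}
Here $\nu\ge2$, because $\dim V\ge2$. Since $\xi$ annihilates
$\mathfrak n\eta\subset\fk\eta$, its class in $V$ lies in $\bigoplus V_{ii}$.

Let $(u_j)$ be a unitary basis of $U$ for $\eta\circ L$, and for $T\in\fl$ put
\[
\delta(T)=\tr_VT+\tfrac12\textstyle\sum_j\eta\bigl(TL(u_j,u_j)\bigr).
\]
On $\hat\fk$ this equals $\tr_V+\Re\tr_U=0$, while $\delta(\mathrm{id})>0$. So the
image of $\hat\fk$ is $\ker\delta$. Since $\eta_i(L(u_j,u_j))\ge0$, we have
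$\delta(T_t)=\sum d_it_i$ with all $d_i>0$.

Choose $t$ with $d\cdot t=0$ so generic that every $c\in\mathbb Z^\nu$ with
$c\cdot t=0$ is proportional to $d$. The group of such relations is either
zero or generated by a vector $c$ with positive entries. Put $\ell=\infty$ in
the first case and $\ell=\sum c_i\ge2$ in the second.

Let $E\in\hat\fk$ be the hyperbolic Jordan component of a preimage of $T_t$.
It is a derivation, diagonalizable over $\R$, which induces $T_t$ on $V$. If
$u\in U$ is an eigenvector with eigenvalue $\beta$, then $L(u,u)$ has eigenvalue
$2\beta$ and $\eta(L(u,u))\ne0$. Hence $\beta$ is one of the $t_i$. Finally,
$\fk$ embeds equivariantly in $\mathfrak{gl}(V)\oplus\mathfrak{gl}(U)$. Therefore
\begin{equation}\label{weights}
\begin{gathered}
\text{the eigenvalues of $E$ on $\fk$, $U$, $V$ have the form $c\cdot t$,
$c\in\mathbb Z^\nu$,}\\
\text{with $\textstyle\sum c_i=0,\,1,\,2$ respectively.}
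\end{gathered}
\end{equation}

\noindent{\bf Case 1:} $\ell\ge3$. Let $\zeta$ be a primitive $\ell$-th root of
unity, or $\zeta=2$ if $\ell=\infty$. Multiplication by $\zeta^{\sum c_i}$ on the
eigenspace of $c\cdot t$ is a well defined automorphism of $\fg_\C$. As
$1,\zeta,\zeta^2$ are distinct, \eqref{weights} gives a splitting
$\fg=\fg_0\oplus\fg_1\oplus\fg_2$ into its eigenspaces, with $\fg_0=\fk$ and
$\fg_0\oplus\fg_1=\fd$. We have $[\fg_1,\fg_1]\subset\fg_2$ and
$[\fg_1,\fg_2]\subset\fk$.

The automorphism multiplies $\eta$ by $\zeta^2$, so $\xi\in\fg_2$. Hence
$\xi=\sum\xi_i$ with $E\xi_i=2t_i\xi_i$. Since $\ell\ge3$, no sum $t_i+t_j$
vanishes. The invariance of $B$ under $E$ then gives $\tr A^2=B(\xi,\xi)=0$,
and $A^2=0$ by Lemma~\ref{schwarz}(b).

As $\fg_2=\R\xi+A\fk$, we get $A\fg_2=0$. If $u\in\fg_1$, then $y=Au$ lies in
$\fk\cap\fm$ and satisfies $Ay=0$. So $b(y)=0$ and $y=0$. Thus $\xi$ centralizes
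$\fg_1\oplus\fg_2$, and so does the $\fk$-module $\fg_2$ that it generates. The
splitting is therefore a $\mathbb Z$-grading, and Lemma~\ref{graded} applies.

\medskip
\noindent{\bf Case 2:} $\ell=2$. Now $\nu=2$, and we may take $t=(1,-1)$. Both
$\delta$ and $\tr_V$ vanish on the hyperplane
$\fl_\eta\oplus\R T_t\oplus\mathfrak n$ of $\fl$. Hence $\tr_V=0$ on $\fk$. It follows
that $K$ preserves the Lorentzian inner product defining the cone, and is
transitive on the sheet of the hyperboloid through $\eta$.

\medskip
\noindent{\bf Case 2.1:} $U=0$. The local coset space of $(\fg,\fk)$ is
Lorentzian, and its curvature tensor at the origin is fixed by $K$. The
group $SO_0(n,1)$ is the product of $SO(n)$ and the image of $K$, so the
orbit of this tensor under $SO_0(n,1)$ is bounded. The tensor is then fixed
by every boost, since boosts are diagonalizable with positive eigenvalues.
The boosts generate $SO_0(n,1)$, so the curvature is constant and
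Lemma~\ref{real} applies.

By \eqref{sinh}, de Sitter space would give a finite $s_-$. Anti-de Sitter
space gives type (IV). For Minkowski space, Lemma~\ref{graded} applied to
the Poincar\'e algebra $\tilde\fg\supset\fg$ gives type (I).

\medskip
\noindent{\bf Case 2.2:} $U\ne0$. Write $\fg=\fg^+\oplus\fg^-$ according to whether
the eigenvalues of $E$ are even or odd. By \eqref{weights},
\[
\fk\subset\fg^+,\qquad \fd=\fk\oplus\fg^-,\qquad \fp=\fk_\C\oplus P,\qquad
\fg^-_\C=P\oplus\bar P,
\]
where now $P=\fp\cap\fg^-_\C$. The automorphism $\theta=\exp(i\pi E/2)$ preserves
$P$, $\bar P$ and $\chi$. It changes the sign of $\eta$, and hence of $\xi$. In
particular $\xi\in\fg^+$, and $\fg^+=\fk\oplus\fv$ with $\fv=\R\xi+[\fk,\xi]$.

The Lagrangians $e^{isA}P$ of $\fg^-_\C$ are positive for all $s\le0$. For
$Z\in\fg^-_\C$ we have $\overline{\theta Z}=-\theta\bar Z$, so
$h(\theta Z,\theta Z)=h(Z,Z)$. Since $\theta e^{isA}P=e^{-isA}P$, they are
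positive for all real $s$. Lemma~\ref{schwarz}(a) gives $AP\subset P$.
Therefore all of $\fg^+$ preserves $P$ and $\bar P$.

The character $\tau=\tr_{\bar P}\circ\ad=-\tr_P\circ\ad$ of $\fg^+_\C$ equals $i\chi$
on $\fk$, by Lemma~\ref{focal}(c). Both characters are $\theta$-invariant, so
they vanish on $\xi$, and hence on $\fv$. Thus $\tau=i\chi$. In particular $\tau$
is imaginary on $\fg^+$ and vanishes on $[\fg^-,\fg^-]$.

Next we compute the Killing form. By the Jacobi identity,
\begin{equation}\label{PP}
[[P,P],\bar P]\subset P\cap\bar P=0 .
\end{equation}
For $Z,W\in P$, the operator $\ad Z\ad\bar W$ maps $\fg^-_\C$ into $P$, and by
\eqref{PP} it agrees with $\ad[Z,\bar W]$ on $P$. Its trace on $\fg^-_\C$ is
therefore $-\tau([Z,\bar W])=0$. Its trace on $\fg^+_\C$ equals that of
$\ad\bar W\ad Z$ on $\fg^-_\C$, which vanishes for the same reason. So
$B(P,\bar P)=0$. The invariance of $B$ now gives
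\begin{equation}\label{kerB}
B([P,\bar P],\fg)=0 .
\end{equation}

Let $(Z_j)$ be an $h$-unitary basis of $P$, and put
$v=i\sum[Z_j,\bar Z_j]\in\fg^+$. For $y\in\fg^+$ we have
$\eta([y,v])=-2\Re\tau(y)=0$, and for $y\in\fg^-$ this vanishes by parity. Hence
$v\in\fg_\eta$. By \eqref{kerB}, $v=(n-m)\xi$ and $B(\xi,\xi)=0$. So $A^2=0$ by
Lemma~\ref{schwarz}(b). As $A$ is skew-Hermitian on $P$, it follows that
$A\fg^-=0$.

Consequently $\fv$ lies both in $[P,\bar P]$ and in the centralizer
$\mathfrak z$ of $\fg^-$ in $\fg^+$. This centralizer is an ideal, and it commutes
with $[\fg^-,\fg^-]\supset\fv$. Thus $\mathfrak z\cap\fk$ acts trivially on
$V\oplus U$ and is zero. Hence $\fv=\mathfrak z$ is an abelian ideal commuting
with $\fg^-$.

It remains to see that $[\fg^-,\fg^-]\subset\fv$. Let $y$ be the
$\fk_\C$-component of an element of $[P,\bar P]$ or of $[P,P]$. It commutes with
$\fv$, so it lies in $\fh_\C$. In the first case $B(y,\fh)=0$ by \eqref{kerB}, and
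so $y=0$. In the second case $y$ kills $\bar P$ by \eqref{PP}. It then kills
the dual module $P$ as well, and $y=0$ by Lemma~\ref{focal}(c). Thus
$\fg=\fk\oplus\fg^-\oplus\fv$ is $\mathbb Z$-graded, and Lemma~\ref{graded} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The models are homogeneous and hypo-contact by Section~\ref{sec:hc}. For
the converse, Propositions~\ref{inner} and~\ref{outer} leave only the case
$(s_-,s_+)=\R$. Then $A\fq\subset\fq$ by Lemma~\ref{schwarz}(a), so the Reeb field
$R$ is Killing and $N$ is Sasakian. Its local leaf space is open in the simply
connected homogeneous K\"ahler manifold $M=G/G_\eta^0$, where $G_\eta^0$ is the
identity component of the coadjoint stabilizer of $\eta$.

By the uniqueness of $\Psi$, we have $\mathcal L_R\Phi=i\mu\Phi$ for a real
constant $\mu$. Since $\eta\wedge d\Phi=0$, this gives $d\Phi=i\mu\,\eta\wedge\Phi$.
Hence the Ricci form of $M$ pulls back to $\pm\mu\,d\eta$, and $M$ is Einstein.

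If $\mu=0$, then $M$ is flat, being homogeneous and Ricci-flat \cite{AK}. So
$N$ is locally the Heisenberg group, which is of type (I). Its full symmetry
algebra, the extension of the Heisenberg algebra by $\mathfrak u(n)$, acts by
affine automorphisms of $D$.

If $\mu\ne0$, then $\Phi$ identifies $N$ locally with the canonical circle bundle
of $M$. For a positive Einstein constant $M$ is compact, hence a flag manifold
\cite[Chapter 8]{Bes}. In general $M$ is biholomorphic to the product of a
homogeneous bounded domain, a space $\C^j$ and a flag manifold \cite{DN}. For
a negative constant, the Schwarz lemma for volume forms shows that no open
subset of $M$ is biholomorphic to the product of $\C$ and a polydisc. So only
the first factor occurs. In both cases $N$ is of type (II).
\end{proof}

\section{Lie algebras with a hypo-contact structure}\label{sec:lie}

We now specialize to $\fh=0$ and $\chi=0$.

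\begin{proposition}\label{all}
A Lie algebra $\fg$ of dimension $2n+1\ge5$ has a hypo-contact structure if
and only if it can be realized in one of these ways:
\begin{itemize}
\item[\rm(A)] as a subalgebra of $\fs_0(D)\rtimes\mathfrak c$ complementary to
$\mathfrak c$. Here $D\subset\C^{n+1}$ is a homogeneous Siegel domain, and
$\mathfrak c$ is the Lie algebra of a compact torus of affine automorphisms of
$D$ which have determinant one and normalize $S_0$;
\item[\rm(B)] as a subalgebra of $\mathfrak{aut}(M)$, for a homogeneous bounded
domain $M\subset\C^n$, complementary to the subalgebra of fields that vanish
together with their complex divergence at a given point;
\item[\rm(C)] as $\mathfrak{su}(2)\ltimes\C^2$, with the standard action.
\end{itemize}
In case {\rm(A)}, if $\fg$ is completely solvable then $\fg\cong\fs_0(D)$.
\end{proposition}

\begin{proof}
A compact group of affine automorphisms fixes a point of the convex set
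$D$. So each algebra listed is complementary to the isotropy algebra of a
model of type (I), (II) or (III), and inherits a hypo-contact structure.
For the converse we apply Section~\ref{sec:class} to $\fg$.

In the case of Proposition~\ref{inner}, the group $K$ is diffeomorphic to
$S^n$, so $n=3$ and $K=SU(2)$. Write $\fg=\fk\oplus V$ equivariantly. The action
of $-1\in K$ shows that $[V,V]\subset\fk$. The resulting symmetric space has
holonomy in $SU(2)$, so it is Ricci-flat, hence flat. This gives (C).

In type (II), $\fg$ preserves $\Phi$. Its action on $N$ is therefore the natural
lift of its action on $M$, and the latter is faithful. If $M$ were compact,
$\fg$ would be a compact Lie algebra with $\dim\fg_\eta=1$, so of rank one and
dimension at most $3$. Hence we get (B). Type (IV) also gives (B), with $M$
the Lie ball $SO_0(n,2)/SO(n)\times SO(2)$.

In type (I), $\fg$ generates a group $G'$ of affine automorphisms of $D$ with
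determinant one. It acts isometrically on a level set of $\kappa$ with an open
orbit, hence transitively. The level set is contractible, so the action is
simply transitive. Thus $G'$ is a contractible linear group, and is
solvable. Rescaling $\Im z-L(u,u)$ with $\Re z$ and $u$ fixed commutes with
$G'$, so $G'$ is simply transitive on every level set.

The group $\mathrm{Aff}(D)^0$ is the identity component of its normalizer,
which is algebraic. So it contains the identity component $\hat G$ of the
real Zariski closure of $G'$. Write $\hat G=T\rtimes\mathbb T$, with $T$ triangular
and $\mathbb T$ a compact torus. As $\mathbb T$ fixes a point, $T$ is transitive
on the level set through that point. Up to conjugacy $T\subset S_0$, and so
$T=S_0$. This gives (A).

If $\fg$ is completely solvable, then $\hat G$ acts on $\fg$ by triangular
matrices. Hence $\mathbb T$ centralizes $G'$. It then fixes a whole level set,
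and is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
In case (B), the isotropy algebra of $\fg$ at the given point of $M$ acts on
the tangent space by nonzero skew-symmetric maps. So $\fg$ is not completely
solvable, and (a) follows.

For (b), the solvable algebras are those of \cite[Theorem 1.1]{AFFU}. A
non-solvable one falls under (B), with $M$ the ball or the bidisc. Proper
non-solvable subalgebras of $\mathfrak{su}(2,1)$ have dimension at most $4$. A
subalgebra of codimension one in
$\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$ contains one of the factors, since
otherwise it would meet each in a $2$-dimensional ideal. It is thus
$\mathfrak{sl}(2,\R)\oplus\mathfrak{aff}(\R)$, which does satisfy (B).
\end{proof}

\begin{remark}
The Sasakian $\eta$-Einstein structure on
$\mathfrak{sl}(2,\R)\oplus\mathfrak{aff}(\R)$ appears in \cite{AFV}. This algebra
also carries the structures of type (IV). Example (C) is due to Fino and
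Tomassini (see \cite{CF}).
\end{remark}

\begin{remark}
Let $D\subset\C^4$ be Pyatetskii-Shapiro's non-symmetric domain: $C$ is the cone
of positive definite real $2\times2$ matrices, $U=\C$ and
$L(u,u)=\operatorname{diag}(|u|^2,0)$. Then $\fs_0(D)$ has a basis
$a,x,u_1,u_2,v_1,v_2,v_3$ in which
$\ad a=\operatorname{diag}(0,7,3,3,6,-1,-8)$, and the other nonzero brackets are
\[
[x,v_3]=v_2,\qquad [x,v_2]=[u_1,u_2]=v_1 .
\]
This is a semidirect product $\langle a,x,u_1\rangle\ltimes\R^4$. Its first
factor is not among those allowed by Theorem 5 of the arXiv version of
\cite{CF}, so the list given there has to be enlarged.
\end{remark}

\section{Metrics with holonomy $SU(n+1)$}\label{sec:hol}

For structures of type (I) the ambient complex manifold is known in
advance. Solving the evolution equations of \cite{CS,CF} then amounts to
finding a K\"ahler potential.

\begin{proof}[Proof of Theorem~\ref{hol}]
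The transformation rule for $\kappa$ shows that $\rho=\rho_0(\Im z-L(u,u))$,
where $\rho_0$ is homogeneous of degree one on $C$. Fix $y\in C$ with
$\rho_0(y)=1$, and let $V'=\ker d\rho_0(y)$. The curve $x_\rho=(i\rho y,0)$ meets
each $S_0$-orbit once. Put $f=-F'$. With respect to the splitting
$\C y\oplus V'_\C\oplus U$, the complex Hessian of $F(\rho)$ at $x_\rho$ is
\begin{equation}\label{metric}
-\tfrac14f'\,|dz_0|^2\ \oplus\ \frac f\rho\,h_0\ \oplus\ f\,h_1 .
\end{equation}
Here $z_0$ is the coordinate on $\C y$, $h_0=-\frac14\partial^2\rho_0(y)$ and
$h_1=d\rho_0(y)\circ L$. The forms $h_0$ and $h_1$ are positive definite because
$-\log\rho$ is strictly plurisubharmonic. So \eqref{metric} is positive for
$0<\rho<1$. Its determinant is a constant multiple of
$-f'f^n\rho^{1-k}=k/(n+1)$. By $S_0$-invariance the determinant is constant on
$\{\rho<1\}$. Hence the standard holomorphic volume form is parallel, and the
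holonomy lies in $SU(n+1)$. The holonomy group is connected, as
$\{\rho<1\}\cong S_0\times(0,1)$ is simply connected.

On a suitably oriented level set, the induced forms $\eta$ and $\omega$ are
fixed multiples of $\sqrt{-f'}\,d^c\rho$ and $f\,dd^c\rho$. After rescaling the
metric so that $d\eta=-2\omega$, the form $\eta$ is a fixed multiple of
$(-f'/f)\,d^c\rho$. Transporting it to the level $\rho=1$ by a dilation of $D$
changes the coefficient into
\[
-\frac{\rho f'}{f}=\frac{k}{n+1}\,\frac{\rho^k}{1-\rho^k},
\]
which takes every positive value. So all the homothetic structures occur.

Next we show that the holonomy is irreducible. The algebra $\fs_0(D)$ is the
sum of $V$, $U$ and a linear part, and the fields of the linear part take at
$x_\rho$ the values $i\rho v$, $v\in V'$. By \eqref{metric} the metric is
$dt^2+\sum a_j(t)^2(e^j)^2$ in a fixed left-invariant coframe of $S_0$. Each
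$a_j^2$ is one of $-f'$, $f/\rho$, $f\rho$, $f$, and $t$ is the distance to
$\rho=1$.

As $t\to0$, up to constant factors $f\sim t^{2/(n+2)}$ and
$-f'\sim t^{-2n/(n+2)}$. So no $a_j$ is an affine function of $t$. By
analyticity there is a point where all the $\ddot a_j$ are nonzero. On
$\partial_t^\perp$, the Jacobi operator of $\partial_t$ has eigenvalues
$-\ddot a_j/a_j$, so at that point its kernel is $\R\partial_t$. In a local
Riemannian product every Jacobi operator has kernel of dimension at least
$2$. Hence the metric is irreducible and not flat. Being Ricci-flat, it is
not locally symmetric.

By Berger's theorem \cite[Chapter 10]{Bes}, it only remains to exclude the
group $Sp(\frac{n+1}2)$ with $n\ge3$. In that case there would be a parallel
holomorphic symplectic form $\sigma$, unique up to a factor. The connected
group $S_0$ preserves its top power, and so preserves $\sigma$. The coefficients
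of $\sigma$ are then holomorphic and invariant under real translations of $z$,
so they are constant along the curve $x_\rho$. The norm of $\sigma$ is constant,
while \eqref{metric} tends to zero on $V'_\C\oplus U$ as $\rho\to1$. Therefore
$\sigma$ vanishes on this hyperplane. Its rank is then at most $2$, a
contradiction.
\end{proof}

\end{document}
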